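# Limits of nonequilibrium relations in spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Nishimori line, the Jarzynski equality fixes the exponentiated work of a cooled spin glass and bounds the mean work from below. It has been proposed as a way around slow relaxation. We strengthen this relation to an inequality that involves the duration of the process and the number of replicas, and that holds on any lattice for every cooling schedule. For the $\pm J$ $p$-spin model with large $p$, we deduce that the Jarzynski estimator and population annealing miss the partition function by an exponential factor unless their cost is exponential. This holds at every inverse temperature above $(1+\epsilon)\sqrt{2\ln p/p}$, which is the predicted dynamical transition to leading order. The work bound then acquires an extensive correction. For $p\to\infty$ we determine the optimal relation between cost and accuracy, and show that a sudden quench attains it.

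*Keywords:* Spin glasses; Jarzynski equality; Fluctuation theorem; Population annealing

## 1. Introduction

Many problems of combinatorial optimization amount to finding low-energy states of a spin glass. Simulated annealing searches for them by cooling [1], but a system that relaxes slowly drops out of equilibrium on the way. The Jarzynski equality [2] appears to offer a remedy, because weighting each trajectory by its exponentiated work restores equilibrium averages at any cooling speed. Annealed importance sampling [3] and population annealing [4] rest on this fact.

Ohzeki and Nishimori [5] combined the equality with gauge symmetry [6]. Take $N_B$ interactions, start on the Nishimori line (NL), and change the coupling from $K_0$ to $K_f$. They showed that the dimensionless work $w$ obeys

$$
[\langle e^{-w}\rangle]_{K_0}=\Lambda,\qquad [\langle w\rangle]_{K_0}\ge-\ln\Lambda,\qquad
\Lambda=\Big(\frac{\cosh K_f}{\cosh K_0}\Big)^{N_B}. \tag{1}
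$$

They also related cooling to heating at a different strength of randomness, and suggested that such relations may overcome slow equilibration. Later work treated external fields and further identities [7]. Equation (1) contains neither the duration of the process nor the number of samples, so it cannot decide whether the suggestion is correct.

For the Sherrington–Kirkpatrick model above its critical temperature, annealing and Jarzynski reweighting are now known to give polynomial-time samplers [8]. The harder test is the $p$-spin model, whose dynamical transition is predicted at $\beta_d=(1+o_p(1))\sqrt{2\ln p/p}$ [9]. Beyond this point its Gibbs measure shatters into clusters, as proved for large $p$ in the fully connected [10, 11] and diluted [12] cases.

The known algorithmic consequences are slow mixing from the worst initial state [12, 13] and the failure of samplers that are stable under perturbations of the disorder [12, 14]. Neither covers a long annealing run with weights and resampling. Nor is the free energy itself hard to compute: for Gaussian couplings, other methods find it efficiently inside the shattered phase [15].

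In the present paper we prove three results.

1. On any lattice, Eq. (1) can be sharpened by an explicit finite-time term (Theorem 1).
2. For large $p$, every cooling protocol with local moves and subexponential cost fails beyond $(1+\epsilon)\beta_d$, with or without resampling (Theorem 2).
3. For $p\to\infty$, we find the best accuracy that a population can reach at a given exponential cost (Theorem 3).

To our knowledge, these are the first unconditional exponential lower bounds for the Jarzynski estimator and population annealing on typical samples of the $p$-spin model.

Several ideas come from earlier work. Exponential work averages are dominated by trajectories typical of the reverse process [16]. Heating from the NL as a probe of glassy states is due to Krzakala and Zdeborová [17]. Modes that lose their weight at high temperature are a known obstacle to tempering [18]. The barrier that we use is the one found by El Alaoui [11]. What we add are bounds on cooling and heating that hold uniformly over schedules, and their combination with Eq. (1).

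Section 2 describes the model and its gauge symmetry. Section 3 recalls the nonequilibrium relations and derives the uniform bounds. Section 4 proves the three theorems, and Section 5 is a summary.

## 2. Spin glasses

### 2.1 Model

We consider $N$ Ising spins with the Hamiltonian

$$
H=-JU(S),\qquad U(S)=\sum_{a=1}^{N_B}\tau_aS_a , \tag{2}
$$

where $S_a$ is the product of the spins in interaction $a$. The lattice is arbitrary, and two-body interactions give the model of Ref. [5]. At coupling $K$, the partition function is $Z(K)=\sum_Se^{KU(S)}$, the Gibbs measure is $\mu_K$, and the thermal average is $\langle\cdots\rangle_K$.

The signs $\tau_a=\pm1$ are independent with distribution $e^{L\tau_a}/2\cosh L$, and $[\cdots]_L$ denotes their average. The NL is $K=L$. The symmetric spin glass has $L=0$.

For a set $A$ of sites, let $\partial A$ be the set of interactions whose $S_a$ changes sign when $A$ is flipped. We write $d$ for the Hamming distance and $V(r)$ for the number of configurations in a ball of radius $r$. For $\rho\le1/2$ we have $V(\rho N)\le e^{Nh(\rho)}$, where $h(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$.

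Two $p$-spin lattices will serve as applications.

- The *fully connected* lattice has one interaction for each of the $N^p$ ordered $p$-tuples of sites. We then put $K=\beta N^{-(p-1)/2}$.
- The *diluted* lattice has $N_B$ independent, uniformly chosen $p$-tuples. This is random Max-$p$-XORSAT. The brackets $[\cdots]$ then include the average over the lattice.

Put $m=1-2|A|/N$. A fraction $(1-m^p)/2$ of all $p$-tuples changes sign when $A$ is flipped. On both lattices, therefore,

$$
[\theta^{|\partial A|}]\le\exp\{-N_B(1-\theta)(1-m^p)/2\}\qquad(0<\theta\le1). \tag{3}
$$

We use two standard inequalities [19]. Suppose that $f$ depends on $n$ independent variables and changes by at most $2\Delta$ when one of them changes. Then each tail of $f$, at distance $y$ from its mean, has probability at most $e^{-y^2/2n\Delta^2}$. We call this *concentration*. The Paley–Zygmund inequality states that a variable $X\ge0$ exceeds half its mean with probability at least $(\mathbb EX)^2/4\mathbb EX^2$.

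### 2.2 Gauge transformation

The transformation $S_i\to S_i\sigma_i$, $\tau_a\to\tau_a\sigma_a$ preserves the variables $\xi_a=\tau_aS_a$. If $F(\tau)$ is gauge invariant, summation over $\sigma$ gives [6]

$$
[F]_L=\sum_\tau F(\tau)\,\frac{Z(L)}{2^N(2\cosh L)^{N_B}} . \tag{4}
$$

Let $\mathbb E_K$ and $\mathbb P_K$ refer to independent variables $\xi_a=\pm1$ of mean $\tanh K$, with $U=\sum_a\xi_a$. For a function $g$ of the $\xi_a$, take $F=Z(K)\langle g\rangle_K/Z(L)$ in Eq. (4). The factor $Z(L)$ cancels, and we obtain

$$
\Big[\frac{Z(K)}{Z(L)}\langle g\rangle_K\Big]_L=\Big(\frac{\cosh K}{\cosh L}\Big)^{N_B}\mathbb E_Kg . \tag{5}
$$

This is the identity behind Eq. (1).

## 3. Nonequilibrium relations

The signs $\tau$ are fixed throughout this section. A *cooling protocol* consists of couplings $0\le K_0\le K_1\le\dots\le K_T=K_f$ and transition matrices $M_1,\dots,M_T$. We assume only that $M_t$ preserves $\mu_{K_t}$ and changes at most $\ell$ spins. Metropolis and heat-bath updates have $\ell=1$. The intermediate couplings and the matrices may depend on $\tau$ in any way.

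### 3.1 Jarzynski equality

A trajectory starts from $x_0\sim\mu_{K_0}$ and evolves by $x_t\sim M_t(x_{t-1},\cdot)$. Its work, written $\beta W$ in Ref. [5], is

$$
w=-\sum_{t=1}^T(K_t-K_{t-1})\,U(x_{t-1}). \tag{6}
$$

Population annealing follows $R$ replicas, each initially distributed as $\mu_{K_0}$. Let $\overline{g}^{\,t}$ be the average of $g$ over the replicas at time $t$, and put $G_t=e^{(K_t-K_{t-1})U}$ and $\hat Z_0=1$. Step $t$ has three parts.

1. Set $\hat Z_t=\hat Z_{t-1}\overline{G_t}^{\,t-1}$.
2. Resample $R$ replicas by any rule under which a replica at $x$ has $G_t(x)/\overline{G_t}^{\,t-1}$ copies on average, given the past.
3. Move each replica with $M_t$.

We call this a *run*, and use $\mathsf P$ and $\mathsf E$ for its randomness. For $R=1$ we have $\hat Z_T=e^{-w}$.

Each final replica has an ancestral trajectory. On taking conditional expectations one step at a time, the denominator in part 2 cancels the factor in part 1. This gives the standard formula [20]

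$$
\mathsf E\big(\hat Z_T\,\overline{O}^{\,T}\big)=\langle Oe^{-w}\rangle_{K_0\to K_f} \tag{7}
$$

for any function $O$ of the ancestral trajectory. Since $M_t$ preserves $\mu_{K_t}$, a function $g$ of the current configuration satisfies

$$
\mathsf E\big(\hat Z_t\,\overline g^{\,t}\big)=\langle e^{(K_t-K_0)U}g\rangle_{K_0}. \tag{8}
$$

The case $g=1$ is the Jarzynski equality $\mathsf E\hat Z_T=Z(K_f)/Z(K_0)$.

### 3.2 Crooks fluctuation theorem

The *heating process* starts from $x_T\sim\mu_{K_f}$ and runs backward, with $x_{t-1}\sim M_t^\dagger(x_t,\cdot)$. Here $M_t^\dagger(y,x)=\mu_{K_t}(x)M_t(x,y)/\mu_{K_t}(y)$. This matrix also preserves $\mu_{K_t}$ and changes at most $\ell$ spins. Multiplying the defining relations along a trajectory gives the Crooks relation [21]

$$
\langle Oe^{-w}\rangle_{K_0\to K_f}=\frac{Z(K_f)}{Z(K_0)}\,\langle O\rangle_{K_f\to K_0}. \tag{9}
$$

### 3.3 Bounds independent of the schedule

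We first show that cooling cannot make the weight much smaller than its typical value in a sudden quench. Fix a level $U_0$ and put $Y_t=\hat Z_te^{-(K_t-K_0)U_0}$. Part 1 of each step implies $Y_t\ge Y_{t-1}-D_t$, where

$$
D_t=Y_{t-1}\,\overline{\big(1-e^{(K_t-K_{t-1})(U-U_0)}\big)\mathbf 1\{U<U_0\}}^{\;t-1}\ge0 .
$$

By Eq. (8),

$$
\mathsf ED_t=\big\langle\big(e^{(K_{t-1}-K_0)(U-U_0)}-e^{(K_t-K_0)(U-U_0)}\big)\mathbf 1\{U<U_0\}\big\rangle_{K_0}.
$$

The sum over $t$ telescopes and is at most $\mu_{K_0}(U<U_0)$. Since $Y_0=1$, Markov's inequality gives

$$
\mathsf P\big(\min_tY_t<\tfrac12\big)\le2\mu_{K_0}(U<U_0). \tag{10}
$$

The right-hand side involves neither $R$ nor $T$. Next, if $Y_t\ge1/2$ and some replica lies in a set $\mathcal S$, then $Y_t\overline{\mathbf 1_{\mathcal S}}^{\,t}\ge1/(2R)$. Equation (8) thus yields

$$
\mathsf P\big(Y_t\ge\tfrac12,\ \text{some replica is in }\mathcal S\text{ at time }t\big)
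\le2R\,\langle e^{(K_t-K_0)(U-U_0)}\mathbf 1_{\mathcal S}\rangle_{K_0}. \tag{11}
$$

Heating obeys a maximum principle. Let $\nu_t$ be the law of $x_t$ in the heating process, given $x_T=x$. We claim that for $t<T$,

$$
\nu_t(y)\le e^{\lambda(U(y)-U(x))}\qquad\text{for all }y\text{ and all }0\le\lambda\le K_{t+1}. \tag{12}
$$

The point mass $\nu_T$ satisfies this bound for every $\lambda$. Suppose that $\nu_{t+1}$ satisfies it with $\lambda=K_{t+1}$. Then so does $\nu_t$, because $M_{t+1}^\dagger$ preserves the measure $e^{K_{t+1}U}$. The bound also holds with $\lambda=0$, since $\nu_t\le1$. The weighted geometric mean of these two bounds gives every intermediate $\lambda$, including $\lambda=K_t$. This completes the induction.

## 4. Nonequilibrium inequalities on the Nishimori line

### 4.1 Arbitrary lattices

We now take $L=K_0$. Choose a coupling $\lambda\in(K_0,K_f]$, levels $U_0\le U_1\le U_2$, and a radius $r$. Let $s$ be the last time with $K_s<\lambda$. Let $\mathcal G$ be the event that every replica has $U<U_1$ at time $s$. The aim is to show that $\mathcal G$ is typical of cooling but contributes almost nothing to Eq. (1).

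Apply Eqs. (10) and (11) with $\mathcal S=\{U\ge U_1\}$, on which $K_s$ may be replaced by $\lambda$. Equation (5) with $K=L$ then gives $[\mathsf P(\mathcal G^c)]_{K_0}\le\delta$, where

$$
\delta=2\,\mathbb P_{K_0}(U<U_0)+2R\;\mathbb E_{K_0}\big(e^{(\lambda-K_0)(U-U_0)}\mathbf 1\{U\ge U_1\}\big). \tag{13}
$$

On $\mathcal G$, every final replica has an ancestor with $U(x_s)<U_1$. Equations (7) and (9) therefore imply

$$
\mathsf E(\hat Z_T\mathbf 1_{\mathcal G})\le\frac{Z(K_f)}{Z(K_0)}\big\langle\mathbf 1\{U(x_s)<U_1\}\big\rangle_{K_f\to K_0}. \tag{14}
$$

Suppose that heating from $x$ reaches $U(x_s)<U_1$. Then at least one of the following holds:

- $U(x)<U_2$;
- $d(x_s,x)\le r$ and $U(x_s)-U(x)<U_1-U_2$;
- $r<d(x_t,x)\le r+\ell$ at some time $s\le t<T$.

Equation (12) applies at all these times, because $K_{s+1}\ge\lambda$. The probability of reaching $U(x_s)<U_1$ from $x$ is thus at most

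$$
\mathbf 1\{U(x)<U_2\}+V(r)e^{-\lambda(U_2-U_1)}+T\sum_{r<|A|\le r+\ell}\ \prod_{a\in\partial A}e^{-2\lambda\xi_a},
$$

where $\xi_a=\tau_ax_a$. This expression is gauge invariant even if the protocol is not, so Eq. (5) evaluates its average. We find $[\mathsf E(\hat Z_T\mathbf 1_{\mathcal G})]_{K_0}\le\omega\Lambda$, where

$$
\omega=\mathbb P_{K_f}(U<U_2)+V(r)e^{-\lambda(U_2-U_1)}+T\sum_{r<|A|\le r+\ell}\theta^{|\partial A|},\qquad
\theta=\frac{\cosh(K_f-2\lambda)}{\cosh K_f}. \tag{15}
$$

The last term has the form of the Bhattacharyya bound in coding theory [22]. We have arrived at the following result.

**Theorem 1.** *On any lattice, every run of every cooling protocol starting on the NL satisfies*

$$
[\mathsf P(\mathcal G)]_{K_0}\ge1-\delta,\qquad[\mathsf E(\hat Z_T\mathbf 1_{\mathcal G})]_{K_0}\le\omega\Lambda . \tag{16}
$$

*In particular, $\hat Z_T\le\sqrt\omega\,\Lambda$ with probability at least $1-\delta-\sqrt\omega$. If $R=1$ and $\omega\le1$, then*

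$$
[\langle w\rangle]_{K_0}\ge-\ln\Lambda+(1-\delta)\ln\frac1\omega-\ln2 . \tag{17}
$$

The second assertion follows from Markov's inequality. To obtain Eq. (17), put $q=[\mathsf P(\mathcal G)]_{K_0}$ and apply Jensen's inequality separately on $\mathcal G$ and on its complement. By Eqs. (16) and (1), the mean of $w+\ln\Lambda$ is at least $q\ln(q/\omega)+(1-q)\ln(1-q)$, which gives the claim.

Theorem 1 gives a meaning to the link between cooling and heating in Ref. [5]. If heating from the NL retains its low initial energy for a long time, the average in Eq. (1) is carried by cooling trajectories that almost never occur.

### 4.2 Failure beyond the dynamical transition

From now on $L=K_0=0$ and $K_f=K$, and we drop the subscript of $[\cdots]$. The quantity to be estimated is $Z(K)/2^N$, and $\Lambda=(\cosh K)^{N_B}$. Probabilities include both the sample and the run. Define

$$
\lambda_K=K-\frac{\ln\cosh K}{\tanh K}\in(0,K),\qquad
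\phi(K)=1-\frac{\cosh(K-2\lambda_K)}{\cosh K}>0 . \tag{18}
$$

As $K\to0$, we have $\lambda_K\sim K/2$ and $\phi(K)\sim K^2/2$. As $K\to\infty$, $\phi(K)\to3/4$.

**Theorem 2.** *Fix $\epsilon>0$ and $K_{\max}>0$. There is $p_0$ such that for each $p\ge p_0$ there is $c>0$ with the following property for large $N$. Assume either of these conditions:*

*(a) The lattice is diluted or fully connected, $K\le K_{\max}$, and*

$$
N_B\,\phi(K)\ge(1+\epsilon)\frac{\ln p}{p}N,\qquad N_B\tanh^2K\le\frac N2 . \tag{19}
$$

*(b) The lattice is fully connected and $\beta\ge1/2$.*

*Then every run with $R,T\le e^{cN}$ and $\ell\le cN$ satisfies, with probability at least $1-e^{-cN}$,*

$$
\hat Z_T\le e^{-cN}Z(K)/2^N . \tag{20}
$$

On the fully connected lattice $N_B\phi(K)/N\to\beta^2/2$. The two cases together thus cover every fixed $\beta\ge(1+\epsilon)\sqrt{2\ln p/p}$, including the whole spin-glass phase.

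On the diluted lattice with mean degree $D=pN_B/N$, the first condition in Eq. (19) becomes $K\gtrsim\sqrt{2\ln p/D}$ for small $K$. This is again the predicted dynamical transition [12]. At low temperature, a mean degree slightly above $\frac43\ln p$ is enough.

**The partition function.** We first check that $Z(K)/2^N$ is typically close to $\Lambda$, by the usual second-moment argument [23]. Put $b=\tanh K$ and assume $N_Bb^2\le N/2$ and $K\le K_{\max}$. Write $e^{K\xi}=(1+b\xi)\cosh K$ and use $2^{-N}\binom N{|A|}\le e^{-Nm^2/2}$. On both lattices,

$$
\frac{[Z^2]}{[Z]^2}\le2^{-N}\sum_Ae^{N_Bb^2m^p}\le N+1 .
$$

Hence $Z\ge[Z]/2$ with probability at least $1/(4N+4)$. Changing one interaction changes $\ln Z$ by at most $2K$, and $N_BK^2=O(N)$. Concentration then forces $[\ln Z]=\ln[Z]-o(N)$. For every fixed $y>0$ it follows that

$$
Z(K)/2^N\ge e^{-yN}\Lambda\quad\text{except with exponentially small probability.} \tag{21}
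$$

**Proof of case (a).** Choose $\gamma\in(0,1)$ with $(1-\gamma)^2(1+\epsilon)>1$. In Theorem 1, take

$$
\lambda=(1-\gamma)\lambda_K,\qquad\eta=\frac{\gamma\lambda_Kb}{2K},\qquad(U_0,U_1,U_2)=N_B\,(-\eta,\ b-2\eta,\ b-\eta).
$$

The ratios $\lambda\eta/\phi$ and $\eta^2/\phi$ are continuous and positive on $(0,K_{\max}]$, and have positive limits at $K=0$. We can therefore fix $\sigma\in(0,\gamma]$, depending only on $\epsilon$ and $K_{\max}$, such that $\lambda\eta\ge\sigma\phi$ and $\eta^2\ge\sigma\phi$. Take $r=\sigma N/p$.

By concentration, $\mathbb P_0(U<U_0)$ and $\mathbb P_K(U<U_2)$ are at most $e^{-N_B\eta^2/2}$. Using $\ln\cosh K=(K-\lambda_K)b$, we also have

$$
\mathbb E_0\big(e^{\lambda(U-U_0)}\mathbf 1\{U\ge U_1\}\big)\le e^{-\lambda U_0-(K-\lambda)U_1}(\cosh K)^{N_B}=e^{-N_B\lambda\eta}.
$$

By Eq. (19), $\delta$ is exponentially small when $R\le e^{cN}$ and $c$ is small.

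It remains to bound $\omega$. The function $1-\theta$ is concave in $\lambda$ and vanishes at $\lambda=0$, so $1-\theta\ge(1-\gamma)\phi$. For $r<|A|\le N/2$,

$$
\frac{1-m^p}{2}\ge\frac{1-e^{-2\sigma}}{2}\ge(1-\gamma)\sigma .
$$

By Eq. (3), each term of the sum in Eq. (15) has average at most $e^{-(1-\gamma)^2\sigma\phi N_B}$. The factor $e^{-\lambda(U_2-U_1)}=e^{-N_B\lambda\eta}$ obeys the same bound. Thus

$$
[\omega]\le e^{-N_B\eta^2/2}+(T+1)\exp\Big\{Nh\Big(\frac\sigma p+\frac\ell N\Big)-N(1-\gamma)^2(1+\epsilon)\frac{\sigma\ln p}{p}\Big\}.
$$

Since $h(\sigma/p)=(1+o_p(1))\,\sigma\ln p/p$, this is exponentially small for large $p$ and small $c$. Equation (16), Markov's inequality and Eq. (21) give Eq. (20), after decreasing $c$ if necessary. ∎

**Deep valleys are narrow.** At lower temperatures Eq. (21) is no longer available, and we need a property of individual samples. On the fully connected lattice put $v=U/N^{(p+1)/2}$, so that $KU=N\beta v$. For configurations $y_j$ with overlaps $m_{ij}=1-2d(y_i,y_j)/N$ and real numbers $c_j$, the inequality $\cosh u\le e^{u^2/2}$ gives

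$$
\Big[\exp\Big(N\sum_jc_jv(y_j)\Big)\Big]\le\exp\Big(\frac N2\sum_{i,j}c_ic_jm_{ij}^p\Big). \tag{22}
$$

The next statement follows from a first-moment argument of the kind used in Refs. [10, 24].

**Lemma.** *Let $z>0$ and $0<\zeta\le1/4$ satisfy $h(\zeta)\le z^2/8$, and put $k=\lceil16/z^2\rceil$. For sufficiently large $p$, the following holds with probability at least $1-e^{-N}$. Every path in $\{v\ge z\}$ with steps of length at most $\zeta N/(2k)$ stays within distance $\zeta N$ of its starting point.*

*Proof.* Suppose that a path goes farther. For $0\le j<k$, let $y_j$ be its first point at distance at least $j\zeta N/k$ from the start. These points lie within $\zeta N$ of $y_0$, and $0\le m_{ij}\le1-\zeta/k$ for $i\ne j$. There are at most $2^Ne^{kNh(\zeta)}$ such tuples.

For large $p$, every such tuple has $\sum_{i,j}m_{ij}^p\le2k$. By Eq. (22) with $c_j=z/2$, all its points have $v\ge z$ with probability at most $e^{-Nkz^2/4}$. The total probability is at most $e^{N(\ln2-kz^2/8)}\le e^{-N}$. ∎

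**Proof of case (b).** Let $U_0$ and $U_1$ correspond to $v=-0.1$ and $v=0.3$, and let $\lambda$ correspond to $\beta=0.1$. Equations (13) and (22) give $\delta\le2(1+R)e^{-0.005N}$.

At $\beta=1/2$, Eq. (22) gives $\mathbb E_0(e^{Nv/2}\mathbf 1\{v<0.4\})\le e^{0.12N}$, whereas $\Lambda=e^{(0.125+o(1))N}$. By Markov's inequality and Eq. (21), $\mu_K(v<0.4)\le e^{-0.002N}$ except for an exponentially small fraction of samples. This Gibbs probability is nonincreasing in $\beta$, so the bound holds for all $\beta\ge1/2$.

Apply the Lemma with $z=0.3$ and with $\zeta$ so small that $h(2\zeta)\le0.005$. Suppose that heating starts from $x$ with $v(x)\ge0.4$ and has $v(x_s)<0.3$. The first configuration with $v<0.3$ that it visits lies within $\zeta N+\ell\le2\zeta N$ of $x$. By Eq. (12), this has probability at most $Te^{Nh(2\zeta)-0.01N}$.

For all but an exponentially small fraction of samples, Eq. (14) therefore gives

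$$
\mathsf E(\hat Z_T\mathbf 1_{\mathcal G})\le\big(e^{-0.002N}+Te^{-0.005N}\big)Z(K)/2^N .
$$

Markov's inequality proves Eq. (20) for small $c$. ∎

**Consequences.** After decreasing $c$, a union bound extends Eq. (20) to the average of up to $e^{cN}$ runs. With $R=1$ this is annealed importance sampling.

The same argument covers an adaptive run that selects its protocol, as it proceeds, from a family of at most $e^{cN}$ cooling protocols. Indeed, the probability of following a given protocol and violating Eq. (20) is at most the probability that this fixed protocol violates it.

For $R=1$, put $\Sigma=w+\ln(Z(K)/2^N)$. Then $\Sigma\ge cN$ with probability at least $1-e^{-cN}$. The negative part of $\Sigma$ has mean at most $\langle e^{-\Sigma}\rangle=1$. For large $N$ and all $T\le e^{cN}$, we conclude that

$$
[\langle w\rangle]\ \ge\ -\big[\ln(Z(K)/2^N)\big]+\tfrac12cN\ \ge\ -\ln\Lambda+\tfrac12cN . \tag{23}
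$$

The work thus exceeds both the bound (1) and the quasistatic value by an extensive amount.

### 4.3 The optimal cost

For large $p$ the exponents can be determined. Define

$$
F_\beta(\kappa)=\max_{0\le u\le\sqrt{2\kappa}}\big(\beta u-\tfrac12u^2\big). \tag{24}
$$

**Theorem 3.** *Fix $\beta>0$, $0<\kappa<\ln2$ and $\epsilon>0$, and consider the fully connected lattice. For each sufficiently large $p$ there is $c>0$ such that the following holds for large $N$.*

*(i) In every run with $RT\le e^{\kappa N}$ and $\ell\le cN$, with probability at least $1-e^{-cN}$, no replica ever reaches $v\ge\sqrt{2\kappa}+\epsilon$, and*

$$
\frac1N\ln\hat Z_T\le F_\beta(\kappa)+\epsilon . \tag{25}
$$

*(ii) A sudden quench ($T=1$) of a suitable number $R\le e^{\kappa N}$ of independent replicas gives $N^{-1}\ln\hat Z_T\ge F_\beta(\kappa)-\epsilon$ with probability tending to one.*

**Proof of (i).** Choose $v_*\in(\sqrt{2\kappa},\sqrt{2\kappa}+\epsilon)$ with $F_\beta(v_*^2/2)\le F_\beta(\kappa)+\epsilon/2$, and put $g=v_*^2/2-\kappa>0$. Choose $z\in(0,v_*)$ with $2\beta z\le g/4$. Then choose $\zeta\le1/4$ with $h(2\zeta)\le\min(g/4,z^2/8)$.

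Let $\mathcal D$ be the set of configurations within distance $2\zeta N$ of $\{v\ge v_*\}$. Equation (22) gives

$$
[\mu_0(\mathcal D)]\le e^{N(h(2\zeta)-v_*^2/2)}\le e^{-N(\kappa+3g/4)} .
$$

Suppose that a replica reaches $v\ge v_*$, and follow its ancestors backward. By the Lemma, either its initial ancestor lies in $\mathcal D$, or its latest ancestor with $v<z$ does. Apply Eqs. (10) and (11) with $U_0$ corresponding to $v=-z$ and with $\mathcal S=\mathcal D\cap\{v<z\}$. The probability of ever reaching $v_*$ is at most

$$
e^{-N}+2e^{-Nz^2/2}+R\big(1+2Te^{2\beta zN}\big)[\mu_0(\mathcal D)]\le e^{-N}+2e^{-Nz^2/2}+3e^{-Ng/2}.
$$

Outside this event, $\hat Z_T=\hat Z_T\,\overline{\mathbf 1\{v<v_*\}}^{\,T}$. By Eqs. (8) and (22), the latter quantity has mean

$$
\mathbb E_0\big(e^{N\beta v}\mathbf 1\{v<v_*\}\big)\le e^{NF_\beta(v_*^2/2)} .
$$

Markov's inequality gives Eq. (25). ∎

**Proof of (ii).** Put $v_0=\min(\beta,\sqrt{2\kappa})$ and $R=\lfloor e^{Nv_0^2/2}\rfloor$. Choose $m_0\in(0,1)$ with $\ln2-h((1-m_0)/2)>v_0^2/2$. The expected number of pairs of initial replicas whose overlap exceeds $m_0$ in modulus is $o(R)$. With probability tending to one, there is thus a set $\mathcal C$ of at least $R/2$ replicas containing no such pair. It is independent of $\tau$, and we condition on it.

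Let $n$ count the members of $\mathcal C$ with $v\ge v_0$. Stirling's formula gives $\mathbb P_0(v\ge v_0)=e^{-Nv_0^2/2+o(N)}$, so $[n]=e^{o(N)}$. Equation (22) gives

$$
[n^2]\le[n]+R^2e^{-Nv_0^2/(1+m_0^p)}\le e^{Nv_0^2m_0^p+o(N)} .
$$

Hence $\max_{\mathcal C}v\ge v_0$ with probability at least $e^{-Nv_0^2m_0^p-o(N)}$.

By concentration, each tail of this maximum at distance $y$ from its mean is at most $e^{-Ny^2/2}$. Its mean is therefore at least $v_0-\sqrt2\,v_0m_0^{p/2}-o(1)$. For large $p$, the maximum exceeds $v_0-\epsilon/\beta$ with probability tending to one. The claim follows from $\hat Z_T\ge R^{-1}\exp(N\beta\max_{\mathcal C}v)$. ∎

**Consequences.** Since $\mathsf E\hat Z_T=Z(K)/2^N$, part (ii) and Markov's inequality show that $N^{-1}\ln(Z(K)/2^N)\ge F_\beta(\ln2)-o_p(1)$ for typical samples. This is the value for the random energy model [25]. Comparing with part (i), the smallest cost at which one run finds the free energy per spin with an error vanishing as $p\to\infty$ is

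$$
RT=\exp\big\{N\big(\min(\beta^2/2,\ \ln2)+o_p(1)\big)\big\}. \tag{26}
$$

In the spin-glass phase, this is the exponent of exhaustive enumeration.

Theorem 3 also gives the optimal form of the work bound. Take $R=1$ and $\ln T,\ell=o(N)$, and choose $\kappa$ so small that $F_\beta(\kappa)\le\epsilon$. Then $-w\le2\epsilon N$ except with exponentially small probability. By Eq. (1), the positive part of $-w-\ln\Lambda$ has mean at most one, and $\ln\Lambda\le\beta^2N/2$. Hence, for large $p$ and $N$,

$$
[\langle w\rangle]\ge-3\epsilon N . \tag{27}
$$

Equation (1) gives only $-\beta^2N/2$ here. A sudden quench has $[\langle w\rangle]=0$, so Eq. (27) is sharp as $p\to\infty$.

## 5. Summary

We have sharpened the Jarzynski relation on the NL into a finite-time inequality for arbitrary lattices. It rests on two facts that do not depend on the schedule: the weight of a cooled population rarely falls far below the level set by the initial energy, and heating obeys a maximum principle. Gauge symmetry turns these into explicit expressions.

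For $p$-spin glasses with large $p$, the inequality gives a negative answer to the question raised in Ref. [5]. Reweighting and resampling do not overcome slow relaxation beyond the dynamical transition. As $p\to\infty$ at fixed temperature, the best run is no better, on the exponential scale, than a sudden quench.

The threshold in Theorem 2 agrees with the predicted one to leading order in $p$, but we have not proved that annealing succeeds on the other side of it. The proofs also require monotone cooling and local moves, and Theorems 2 and 3 require large $p$. On finite-dimensional lattices, compact droplets have $|\partial A|=o(N)$, so the droplet sum in Eq. (15) is not exponentially small. The cost of the nonequilibrium relations for typical samples of those lattices, and for small $p$, is left for future work.
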